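\documentclass[reqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,esint,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\sd}{\mathsf d}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1 (#2).}}

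\title[Energetic solutions in large-strain magnetoelasticity]{Existence and non-existence of energetic solutions\\ in large-strain magnetoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{magnetoelasticity, rate-independent processes, energetic solutions, polyconvexity, nonlocal regularization}
\subjclass[2020]{49J45; 74C99; 74F15}

\begin{document}

\begin{abstract}
We consider quasistatic evolutions of magnetoelastic solids at large strains, with a polyconvex elastic energy and the frame-indifferent dissipation of Bresciani, Davoli, and Kru\v{z}\'ik. Energetic solutions are known to exist if the total variation of the Jacobian cofactor is added to the energy. We prove that some regularization is necessary: without it, there may be no energetic solution on any time interval, even for a smooth frame-indifferent density. We also determine how much is needed. If the cofactor is penalized by a nonlocal quadratic form, then energetic solutions exist for all data if and only if the kernel is not integrable.
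\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the rate-independent evolution of magnetoelastic solids at large strains. We ask whether energetic solutions exist without a regularizing term in the energy and, if not, how weak such a term can be.

In Brown's theory \cite{brown}, a state of a body $\Omega\subset\R^3$ is a pair $q=(y,m)$. It consists of a deformation $y\colon\Omega\to\R^3$ and a magnetization $m\colon\Omega^y\to\Sp$, defined on the deformed configuration $\Omega^y$. Its energy is
\begin{equation}\label{eq:E}
E(q)=\int_\Omega W(\nabla y,m\circ y)\,dx+\alpha\int_{\Omega^y}|\nabla m|^2\,d\xi+\frac{\mu_0}{2}\int_{\R^3}|\nabla\zeta_m|^2\,d\xi,
\end{equation}
where $\Delta\zeta_m=\dv(\chi_{\Omega^y}m)$ in $\R^3$. The three terms are the elastic, exchange, and magnetostatic energies.

Minimizers were obtained in \cite{rybka} for nonsimple materials, in \cite{ksz} for incompressible ones, and in \cite{bhm} for compressible ones; see also \cite{bdk,bfm,dutta}. If the dissipation is the $L^1$-distance between the compositions $m\circ y$, then energetic solutions in the sense of \cite{mr} exist without regularization \cite{ksz,bresciani}. That distance, however, charges rigid rotations. Bresciani, Davoli, and Kru\v{z}\'ik \cite{bdk} replaced it by the frame-indifferent distance
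\begin{equation}\label{eq:D}
\cD(q,\hat q)=\int_\Omega|\cZ(q)-\cZ(\hat q)|\,dx,\qquad \cZ(q)=(\adj\nabla y)\,m\circ y .
\end{equation}
They proved that the incremental problems for \eqref{eq:E}--\eqref{eq:D} are solvable, and that energetic solutions exist once $|D\cof\nabla y|(\Omega)$ is added to $E$ \cite[Theorem 1.2]{bdk}. They left the unregularized problem open and, as far as we know, it has remained so; see also the introduction of \cite{bresciani}.

Our first result settles this problem in the negative. The precise statement is Theorem \ref{thm:smooth}.

\begin{theorem}[Non-existence without regularization]\label{thm:meta1}
Let $p>3$ and $\alpha,\mu_0>0$. There are a clamped ball, a frame-indifferent, polyconvex and $p$-coercive density $W$ of class $C^\infty$, loads of class $C^\infty$ in time, and a stable initial state for which the model \eqref{eq:E}--\eqref{eq:D} has no energetic solution on any interval $[0,T']$ with $T'>0$. The density and the loads satisfy all the assumptions of \cite{bdk}.
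\end{theorem}

Our second result locates the threshold between existence and non-existence. By a \emph{kernel} we mean a measurable function $\kappa\colon\R^3\to[0,\infty)$ with $\int\min\{1,|x|^2\}\kappa(x)\,dx<\infty$. For $1\le s<\infty$, set
\begin{equation}\label{eq:Rk}
\cR_{\kappa,s}(q)=\int_\Omega\int_\Omega\kappa(x-x')\,|\cof\nabla y(x)-\cof\nabla y(x')|^s\,dx\,dx'.
\end{equation}
This functional is frame-indifferent. Nonlocal terms of higher order were used in magnetoelasticity in \cite{rt}.

\begin{theorem}[Sharp regularization]\label{thm:meta2}
Let $p>3$ and $\alpha,\mu_0>0$, and let $\kappa$ be a kernel. The model with energy $E+\cR_{\kappa,2}$ and dissipation $\cD$ has an energetic solution for all admissible data and all stable initial states of finite energy if and only if $\kappa\notin L^1(\R^3)$.
\end{theorem}

This follows from Theorems \ref{thm:existence} and \ref{thm:uniform}. The existence part holds for every $s\ge1$. It covers $\kappa(x)=|x|^{-3}\chi_{\{|x|<1\}}$, which controls no fractional derivative of the cofactor. In the non-existence part, which includes $\kappa=0$, the density is frame-indifferent and uniformly polyconvex. For any given $\beta<1$, it can be taken arbitrarily close in $C^{1,\beta}_{\rm loc}$ to an isotropic density of Mooney--Rivlin type. Thus neither smoothness nor uniform polyconvexity alone restores existence. We do not know whether the two together do.

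The existence proof combines known tools: the compactness theorem of \cite{bdk}, the scheme of \cite{fm}, and an averaging argument of Jarohs and Weth \cite{jw}. The main contribution lies in the two counterexamples, which share the following mechanism. Time is divided into stages that accumulate at $t=0$. In each stage, the loads force one small and almost uniform jump of $\cZ(q)$. The jump also carries a fluctuation, whose normalized profile we call the \emph{pattern}. It either \emph{copies} the previous pattern to a larger amplitude or \emph{resets} it to a fine laminate. We arrange that a laminate created by a reset is copied at all later stages, while no fixed pattern can be copied at all sufficiently early stages. The first property allows at most one reset, and the second requires infinitely many. This is the logic of Yablo's paradox \cite{yablo}. The loss of local existence through lack of compactness recalls Godunov's counterexample to Peano's theorem \cite{godunov}.

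Section \ref{sec:prel} fixes the setting, and Section \ref{sec:reg} proves existence. Section \ref{sec:obs} isolates the mechanism just described. Sections \ref{sec:uniform} and \ref{sec:smooth} contain the counterexamples.

\section{Preliminaries}\label{sec:prel}

\subsection{The mathematical model}
We use the setting of \cite{bdk}. Let $p>3$, let $\Omega$ be a bounded Lipschitz domain, let $\Gamma\subset\partial\Omega$ have positive area, and let $y_\Gamma\in C^0(\Gamma;\R^3)$. Deformations are identified with their continuous representatives, and $\Omega^y=y(\Omega)\setminus y(\partial\Omega)$. The class $\cQ$ consists of the pairs $(y,m)$ such that $y\in W^{1,p}(\Omega;\R^3)$ is almost everywhere injective, $\det\nabla y>0$ almost everywhere, $y=y_\Gamma$ on $\Gamma$, and $m\in W^{1,2}(\Omega^y;\Sp)$. By \cite[Lemma 2.1 and Remark 2.3]{bdk}, $\Omega^y$ is the open set on which the degree of $y$ is nonzero, and its closure is $y(\overline\Omega)$.

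A density $W\colon\R^{3\times3}_+\times\Sp\to[0,\infty)$ is \emph{admissible} if it is continuous, polyconvex in its first argument, and satisfies
\[
W(F,\lambda)\ge c|F|^p+\gamma(\det F)
\]
for some $c>0$ and some Borel function $\gamma\ge0$ with $\gamma(0^+)=\infty$. It is \emph{frame-indifferent} if $W(QF,Q\lambda)=W(F,\lambda)$ for all $Q\in SO(3)$. Admissible loads $f$, $f_{\rm s}$, $h$ are $C^1$ functions on $[0,T]$ with values in $L^{p'}(\Omega;\R^3)$, $L^{p'}(\partial\Omega\setminus\Gamma;\R^3)$, and $L^2(\R^3;\R^3)$, respectively. Given a regularization $\cR\colon\cQ\to[0,\infty]$, possibly zero, the total energy is
\[
\cE(t,q)=E(q)+\cR(q)-\int_\Omega f(t)\cdot y\,dx-\int_{\partial\Omega\setminus\Gamma}f_{\rm s}(t)\cdot y\,d\mathcal H^2-\int_{\Omega^y}h(t)\cdot m\,d\xi .
\]
A state $q$ is \emph{stable} at time $t$ if $\cE(t,q)\le\cE(t,\hat q)+\cD(q,\hat q)$ for all $\hat q\in\cQ$. A map $q\colon[0,T']\to\cQ$ is an \emph{energetic solution} if $q(t)$ is stable at every time $t$, the power $t\mapsto\partial_t\cE(t,q(t))$ is integrable, and
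\begin{equation}\label{eq:balance}
\cE(t,q(t))+\Var_\cD(q;[0,t])=\cE(0,q(0))+\int_0^t\partial_t\cE(t',q(t'))\,dt'\qquad\text{for all }t\in[0,T'].
\end{equation}

\subsection{Auxiliary results}
The next result is contained in \cite[Proposition 3.4 and proof of Theorem 3.2]{bdk}.

\begin{proposition}[Compactness]\label{prop:compact}
If $\sup_nE(q_n)<\infty$, then there is $q\in\cQ$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
y_n\rightharpoonup y\text{ in }W^{1,p},\qquad \chi_{\Omega^{y_n}}m_n\rightharpoonup\chi_{\Omega^y}m\text{ in }L^2,\qquad m_n\circ y_n\to m\circ y\text{ a.e.},
\end{equation}
and $E(q)\le\liminf_nE(q_n)$.
\end{proposition}

In Section \ref{sec:smooth}, we use the Lipschitz truncation \cite[Theorem 2.3]{dms}, combined with the weak type estimate for the maximal function. If $\Omega$ is a ball, $u\in W^{1,p}_0(\Omega;\R^3)$, and $\eta>0$, then there is a Lipschitz map $\tilde u$ vanishing on $\partial\Omega$ such that
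\begin{equation}\label{eq:trunc}
|\nabla\tilde u|\le C\eta,\qquad |\{\tilde u\ne u\}|\le\frac C\eta\int_{\{|\nabla u|>\eta/2\}}|\nabla u|\,dx ,
\end{equation}
where $C$ does not depend on $u$ or $\eta$.

For a unit vector $a$, let $\Pi_a$ be the orthogonal projection onto $a^\perp$, and let $R_a(z)=|z|-a\cdot z\ge0$. We have
\begin{gather}
|\Pi_az|^2\le2|z|\,R_a(z),\label{eq:R1}\\
0\le R_a(z+\omega)-R_a(z)-\Big(\frac z{|z|}-a\Big)\cdot\omega\le\min\Big\{2|\omega|,\frac{|\omega|^2}{2|z|}\Big\}\qquad(z\neq0).\label{eq:R2}
\end{gather}
Finally, let $\Xi\colon\R\to\R$ be convex with slopes in $[0,L]$. Writing $\Xi$ as a supremum of affine functions shows that
\begin{equation}\label{eq:semiconvex}
\text{if $Q$ and $\psi+Q$ are convex, then so is $\Xi\circ\psi+LQ$.}
\end{equation}

\section{Regularized Setting}\label{sec:reg}

\begin{theorem}[Existence of energetic solutions]\label{thm:existence}
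Let the density and the loads be admissible. Assume that, whenever \eqref{eq:conv} holds and $\sup_n\cR(q_n)<\infty$,
\begin{equation}\label{eq:Rcond}
\cR(q)\le\liminf_n\cR(q_n)\qquad\text{and}\qquad\cZ(q_n)\to\cZ(q)\text{ in }L^1(\Omega;\R^3).
\end{equation}
Then every state of finite energy that is stable at time $0$ is the initial value of an energetic solution on $[0,T]$. The assumption holds for $\cR=\cR_{\kappa,s}$ if $1\le s<\infty$ and the kernel $\kappa$ is not integrable.
\end{theorem}

The term $|D\cof\nabla y|(\Omega)$ also satisfies \eqref{eq:Rcond}, so this contains \cite[Theorem 1.2]{bdk}.

\begin{proof}
\step{1}{Time discretization}
We follow \cite{fm} and \cite[Section 4]{bdk}. Coercivity gives $E+\cR+|\partial_t\cE|\le C(\cE+C)$. The work of the loads and the power are continuous under \eqref{eq:conv}. Hence, by Proposition \ref{prop:compact} and \eqref{eq:Rcond}, the incremental problems are solvable.

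Let $q_n$ be the piecewise constant interpolants for partitions of vanishing size. By the standard estimates \cite[Theorem 3.2]{mielke}, their energies and $\cD$-variations are uniformly bounded. At the partition points, they are stable and satisfy the inequality ``$\le$'' in \eqref{eq:balance}. By \eqref{eq:Rcond}, all the functions $\cZ(q_n(t))$ lie in one compact subset of $L^1$. Helly's theorem gives a subsequence such that $\cZ(q_n(t))\to z(t)$ for all $t$.

For each $t$, choose a further subsequence along which $\partial_t\cE(t,q_n(t))$ tends to its upper limit and $q_n(t)$ converges to some $q(t)$ as in Proposition \ref{prop:compact}. Then $\cZ(q(t))=z(t)$. Moreover, $\partial_t\cE(t,q(t))$ equals that upper limit, so it is bounded and measurable in $t$. Since $\cD(q_n(t),\hat q)\to\cD(q(t),\hat q)$ for all $\hat q$, the state $q(t)$ is stable. Lower semicontinuity and Fatou's lemma give ``$\le$'' in \eqref{eq:balance}. The opposite inequality holds for every stable evolution with bounded energy and bounded measurable power \cite[Proposition 5.7]{mielke}.

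\step{2}{Non-integrable kernels}
Assume \eqref{eq:conv} and $\cR_{\kappa,s}(q_n)\le C$. Then $G_n=\cof\nabla y_n$ converges weakly in $L^{p/2}$ to $G=\cof\nabla y$. As a function of the cofactor, \eqref{eq:Rk} is convex and strongly lower semicontinuous. This gives the first part of \eqref{eq:Rcond}.

For the second part, we average as in \cite{jw}. Let $U\subset\subset\Omega$ and $0<\eta<\dist(U,\partial\Omega)$, and set $\kappa_M=\min\{\kappa,M\}\chi_{\{|x|<\eta\}}$. Then $I_M=\int\kappa_M\to\infty$ as $M\to\infty$. By Jensen's inequality,
\[
\int_U|G_n-I_M^{-1}\kappa_M*G_n|^s\,dx\le C/I_M ,
\]
and the same holds for $G$. For fixed $M$, we have $\kappa_M*G_n\to\kappa_M*G$ pointwise and boundedly on $U$. Thus $G_n\to G$ in $L^1(U)$ and, by equi-integrability, in $L^1(\Omega)$. As $|m_n\circ y_n|=1$, we conclude that $\cZ(q_n)\to\cZ(q)$ in $L^1$.
\end{proof}

\section{An Obstruction to Existence}\label{sec:obs}

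\subsection{The clamped ball}
From now on, $\Omega$ is a ball of radius $\varrho$, $\Gamma=\partial\Omega$, and $y_\Gamma=id$. Hence $\Omega^y=\Omega$ and $y(\overline\Omega)=\overline\Omega$. The norms $\|\cdot\|_s$ and the pairing $\langle\cdot,\cdot\rangle$ refer to the \emph{normalized} Lebesgue measure on $\Omega$, and $\bar v=\fint v$ is the mean of $v$. For a state $q$, we write
\[
u=y-id,\qquad J=\det\nabla y,\qquad Z=\cZ(q),\qquad H_0(q)=\|\partial_1u\|_2^2+\|J-1\|_2^2+\frac\alpha2\|\nabla m\|_2^2 .
\]
The means of $\nabla y$, $\cof\nabla y$, and $J$ are $I$, $I$, and $1$. The first assertion below is Brown's theorem on fine particles \cite{brown68}.

\begin{lemma}[Small balls]\label{lem:ball}
If $\varrho$ is small in terms of $\alpha$ and $\mu_0$, then every state satisfies
\begin{gather}
\alpha\|\nabla m\|_2^2+\frac{\mu_0}{2|\Omega|}\int_{\R^3}|\nabla\zeta_m|^2\,d\xi\ge\frac{\mu_0}6+\frac\alpha2\|\nabla m\|_2^2,\label{eq:brown}\\
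|\bar Z-\bar m|\le\tfrac14H_0(q),\qquad\|m\circ y-\bar m\|_2^2\le CH_0(q).\label{eq:mean}
\end{gather}
If $m$ is constant, then equality holds in \eqref{eq:brown} and $\bar Z=m$.
\end{lemma}

\begin{proof}
The field $\nabla\zeta_m$ is the orthogonal projection of $\chi_\Omega m$ onto gradients, and $\nabla\zeta_{\bar m}=\bar m/3$ in $\Omega$. So $\nabla\zeta_{\bar m}$ and $\nabla\zeta_{m-\bar m}$ are orthogonal, and
\[
|\Omega|^{-1}\int_{\R^3}|\nabla\zeta_m|^2\,d\xi\ge\tfrac13|\bar m|^2=\tfrac13\big(1-\|m-\bar m\|_2^2\big).
\]
The Poincar\'e inequality $\|m-\bar m\|_2\le C\varrho\|\nabla m\|_2$ yields \eqref{eq:brown}.

If $m$ is smooth, the Piola identity gives $\dv Z=J\,(\dv m)\circ y$. Testing with the components of $u$ and using $(\nabla u)Z=J\,m\circ y-Z$, we get
\[
\bar Z-\bar m=\fint u\,J\,(\dv m)\circ y .
\]
This extends to all states by approximating $m$, in $W^{1,2}$ and almost everywhere, with uniformly bounded smooth maps. Since $|u|\le2\varrho$,
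\[
\fint|u|^2J\le2\|u\|_2^2+8\varrho^2\|J-1\|_2^2\le C\varrho^2\big(\|\partial_1u\|_2^2+\|J-1\|_2^2\big)
\]
with an absolute constant $C$. The Cauchy--Schwarz inequality and a change of variables give the first bound in \eqref{eq:mean}. For the second, change variables on $\{J\ge1/2\}$ and note that the complement has measure at most $CH_0$.
\end{proof}

We fix such a radius. In both examples, the initial state is $q^0=(id,\lambda^0)$ with $\lambda^0$ constant, $\cR(q^0)=0$, and
\[
H(q):=|\Omega|^{-1}\big(E(q)+\cR(q)-E(q^0)\big)\ge H_0(q).
\]
The loads $f$ and $h$ depend linearly on a field $P\in C^\infty([0,T];C^1(\overline\Omega;\R^3))$. If $P$ is constant in space, then $f=0$ and $h=P$ in $\Omega$. The values of $h$ outside $\Omega$ play no role. Set
\[
\cN(P,q)=\langle P,Z\rangle-\langle f,u\rangle-\langle h,m\rangle,\qquad G(P,q)=H(q)+\cN(P,q).
\]
After dividing by $|\Omega|$ and dropping a function of $t$ alone, the total energy is $G(P(t),q)-\langle P(t),Z\rangle$. Define the \emph{cost} of passing from $q$ to $\hat q$ by
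\begin{equation}\label{eq:K}
K(P;q,\hat q)=G(P,\hat q)-G(P,q)+\|\hat Z-Z\|_1-\langle P,\hat Z-Z\rangle .
\end{equation}
Stability at time $t$ means $K(P(t);q,\cdot)\ge0$. For any unit vector $a$, the last two terms in \eqref{eq:K} add up to $\fint R_a(\hat Z-Z)-\langle P-a,\hat Z-Z\rangle$. By \eqref{eq:mean},
\begin{equation}\label{eq:Nconst}
|\cN(P,q)|\le\tfrac14|P|\,H_0(q)\qquad\text{if $P$ is constant in space.}
\end{equation}
We shall have $P(0)=e_1$, so that \emph{$q^0$ is stable at time $0$}.

\subsection{Energy estimates}
Let $q$ be an energetic solution with $q(0)=q^0$. We write $H(t)=H(q(t))$, $Z(t)=\cZ(q(t))$, and $V(s,t)=|\Omega|^{-1}\Var_\cD(q;[s,t])$. Since $y$ and $m$ are bounded, the work of the loads and the power are bounded on $[0,T]\times\cQ$. Hence $H$ and $V$ are bounded, by \eqref{eq:balance}. Below, constants may depend on the data and on this solution, but never on time or on the indices $i,j,n$.

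\begin{lemma}[Energy estimates]\label{lem:energy}
Let $\sigma,\epsilon\ge0$. Suppose that $\|P\|_\infty\le1+\sigma$ and $|\cN(P,q)|\le\frac12H+\epsilon$ on $[s,t]$, and that $\int_s^t|\cN(\dot P,q)|\le\frac14\sup_{[s,t]}H+\epsilon$. Set $X=H(s)+\sigma V(s,t)+\epsilon$. Then $H\le CX$ on $[s,t]$. Moreover, if $\xi\in\R^3$ and $\|P-\xi\|_\infty\le L$ on $[s,t]$, then
\begin{equation}\label{eq:direction}
(1-L)V(s,t)-\xi\cdot(\bar Z(t)-\bar Z(s))\le CX .
\end{equation}
\end{lemma}

\begin{proof}
The map $Z$ has bounded variation with values in $L^1$. Integrating by parts in \eqref{eq:balance}, we obtain, for $t'\in[s,t]$,
\[
G(P(t'),q(t'))+V(s,t')-\int_s^{t'}\langle P,dZ\rangle=G(P(s),q(s))+\int_s^{t'}\cN(\dot P,q),
\]
with a Riemann--Stieltjes integral on the left. Therefore
\[
\tfrac12H(t')+V(s,t')-\int_s^{t'}\langle P,dZ\rangle\le\tfrac32H(s)+\tfrac14\sup_{[s,t]}H+3\epsilon .
\]
The integral is at most $(1+\sigma)V(s,t')$, and taking the supremum over $t'$ gives $H\le CX$. For $t'=t$, it is also at most $LV(s,t)+\xi\cdot(\bar Z(t)-\bar Z(s))$, which gives \eqref{eq:direction}.
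\end{proof}

\subsection{Patterns and the loading program}\label{ss:program}
Let $\tau_j=4^{-j}$. Each example specifies decreasing positive sequences $\rho_j$ and $\ell_j$ with $j\rho_j=o(\tau_j^2)$, $\ell_j\le\rho_j^2$, and $\ell_{j+1}/\ell_j\to0$. It also specifies a number $\iota\in\{0,1\}$ and functions $\varphi_j\in C_c^\infty(\Omega;[-1,1])$ with $\|\varphi_j\|_{C^1}\le j$. All constructions start from a large index $j_0$.

Let $s_n$ be the mollification at scale $\rho_n$ of $\dist(\cdot,2\mathbb Z)$. Let $\chi_n\in C_c^\infty(\Omega;[0,1])$ be a standard cut-off that equals $1$ at distance at least $\rho_n$ from $\partial\Omega$. The laminates are defined by
\[
\phi_n(x)=\ell_n\chi_n(x)s_n(x_3/\ell_n),\qquad w_n(x)=\chi_n(x)s_n'(x_3/\ell_n).
\]
Then $|w_n|\le1$, with equality outside a set of measure $O(\rho_n)$, and
\begin{equation}\label{eq:laminate}
\nabla\phi_n=w_ne_3+O(\ell_n/\rho_n),\qquad\|w_n\|_{C^N}\le C_N(\rho_n\ell_n)^{-N},\qquad\|\partial_3w_n\|_1\le C/\ell_n .
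\end{equation}
Integration by parts gives $|\langle w_n,\psi\rangle|\le C(\ell_n\|\partial_3\psi\|_1+\rho_n\|\psi\|_\infty)$ for smooth $\psi$. Hence $w_n\to0$ weakly$^*$ in $L^\infty$, $\bar w_n=O(\rho_n)$, and
\begin{equation}\label{eq:orth}
\sup_{n>j}|\langle w_n,w_j\rangle|+\sup_{n\ge j}|\langle w_n,\varphi_j\rangle|\to0\qquad\text{as }j\to\infty .
\end{equation}

Let $\Upsilon_0(x)=x^2/2$ for $|x|\le2$ and $\Upsilon_0(x)=2|x|-2$ otherwise. For $b,\hat b\in L^1$ and $g\in L^\infty$, set
\[
\Upsilon(\hat b,b)=\Upsilon_0(\hat b-b)+8(|\hat b|-1)^+,\qquad\cJ_g(\hat b,b)=\fint\Upsilon(\hat b,b)-\langle g,\hat b-\iota b\rangle .
\]
This will be the rescaled cost of a jump that turns the pattern $b$ into $\hat b$. Since $\sqrt{\Upsilon_0}$ is concave on $[0,\infty)$, the expression $\sd(\hat b,b)=(\fint\Upsilon_0(\hat b-b))^{1/2}$ is a metric. It satisfies $\Upsilon_0(\|\hat b-b\|_1)\le\sd(\hat b,b)^2\le2\|\hat b-b\|_1$.

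Put $g_j=4w_j+\varphi_j$, so that $|g_j|\le5$. Where $w_j=1$, the function $\hat b\mapsto\Upsilon(\hat b,b)-g_j\hat b$ has slope at most $-1$ on $(-\infty,1)$ and at least $1$ on $(1,\infty)$. The case $w_j=-1$ is symmetric. At the remaining points, its value at $\hat b$ exceeds its value at $w_j$ by at least $|\hat b-w_j|-16$. Therefore
\begin{equation}\label{eq:bang}
\cJ_{g_j}(\hat b,b)\ge\cJ_{g_j}(w_j,b)+\|\hat b-w_j\|_1-C\rho_j\qquad\text{for all }b,\hat b\in L^1 .
\end{equation}

Let $T_j=T/j$. \emph{Stage $j$} is the interval $[T_{j+1},T_j]$; note that it comes after stage $j+1$. Each example specifies vectors $O_j$, numbers $c_j$, and fields $\pi_j(g,c)$ that depend affinely on a function $g$ and a number $c$. During stage $j$, the field $P$ moves along a polygon. It starts at $O_j$, runs through the three \emph{pulses}
\begin{align*}
&\pi_j(g_j,-20)\to\pi_j(g_j,-13/4)\to\pi_j(g_j,-20),\\
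&\pi_j(0,-20)\to\pi_j(0,\tau_j^2)\to\pi_j(0,-20),\\
&\pi_j(g_j,-20)\to\pi_j(g_j,c_j)
\end{align*}
in this order, possibly visits two further vertices, and ends at $O_{j-1}$. The first pulse tests the pattern, the second offers to copy it, and the third forces a reset if no jump has occurred yet. The \emph{peak} of a pulse is a time at which $c$ is largest.

The sides of the polygon take equal times and are parametrized by a fixed smooth monotone function that is constant near the endpoints. We keep $P$ constant after $T_{j_0}$ and set $P(0)=e_1$. If the vertices in stage $j$ are $O(2^{-j})$-close to $e_1$ in $C^N(\overline\Omega)$, then $P\in C^\infty([0,T];C^N(\overline\Omega))$, because each side lasts at least $j^{-2}/C$.

\begin{proposition}[Copies and resets]\label{prop:obstruction}
Let $q$ be an energetic solution. Suppose that there are $S_j>0$, $b_j\in L^1$, and $\epsilon_j=o(\tau_j^2)$ such that, for all large $j$, stage $j$ is the disjoint union of a nonempty interval $I_j^-$ and a later nonempty interval $I_j^+$ with the following properties. Here $\pi_j(g,c)$ is any value taken by $P$ during the pulses.
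\begin{enumerate}[\rm(i)]
\item For all $s\in I_j^-$ and $n\ge j$, there is $\hat q\in\cQ$ with
\[K(\pi_j(g,c);q(s),\hat q)\le S_j\big(\cJ_g(w_n,b_{j+1})-c+\epsilon_j\big).\]
\item For all $s\in I_j^-$ and $t\in I_j^+$,
\[K(\pi_j(g,c);q(s),q(t))\ge S_j\big(\cJ_g(b_j,b_{j+1})-c-\epsilon_j\big).\]
\item The time $t_j=\inf I_j^+$ belongs to one of the pulses.
\end{enumerate}
Then $b_j$ converges in $L^1$ to some $b$, and $\liminf_j\cJ_{g_j}(w_j,b)\ge-13/4$.
\end{proposition}

\begin{proof}
The total energy is Lipschitz in time, uniformly on $\cQ$. So, for any $s\le t_*\le t$ and any $\hat q$, the energy balance and the stability of $q(s)$ give
\begin{equation}\label{eq:jump}
K(P(t_*);q(s),q(t))\le C(t-s),\qquad K(P(t_*);q(s),\hat q)\ge-C(t-s).
\end{equation}
Write $P(t_j)=\pi_j(g,c)$. We take $t_*=t_j$, $s\in I_j^-$, and $t\in I_j^+$, and let $t-s\to0$. By (i) and (ii),
\begin{equation}\label{eq:two}
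\cJ_g(b_j,b_{j+1})\le c+\epsilon_j\le\cJ_g(w_j,b_{j+1})+2\epsilon_j .
\end{equation}
Call $j$ a \emph{copy} if $t_j$ belongs to the second pulse, and a \emph{reset} otherwise. We only consider indices above a large threshold. For a reset, $g=g_j$, and \eqref{eq:bang} and \eqref{eq:two} give $\sd(b_j,w_j)\le\tau_j$. For a copy, $g=0$ and $c\le\tau_j^2$, and the peak of the first pulse belongs to $I_j^-$. Hence \eqref{eq:two}, stability at that peak, and (i) give
\begin{equation}\label{eq:copy}
\sd(b_j,b_{j+1})\le2\tau_j,\qquad\cJ_{g_j}(w_j,b_{j+1})\ge-\tfrac{13}4-\epsilon_j .
\end{equation}

We claim that, if $\sd(b_{j+1},w_n)\le3\tau_{j+1}$ for some $n>j$, then $j$ is a copy and $\sd(b_j,w_n)\le3\tau_j$. Indeed, \eqref{eq:orth} gives $\cJ_{g_j}(w_j,b_{j+1})=-3+o(1)$, uniformly in $n$. If $t_j$ belonged to the first pulse, then \eqref{eq:bang} and \eqref{eq:two} would bound this quantity by $-13/4+o(1)$, which is impossible. Moreover, $\cJ_0(w_n,b_{j+1})\le\frac9{16}\tau_j^2$. By (i) and stability, the peak of the second pulse is therefore not in $I_j^-$. So $j$ is a copy, and $\sd(b_j,w_n)\le2\tau_j+\frac34\tau_j$.

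If $n$ is a reset, downward induction now shows that all smaller indices above the threshold are copies. Thus there is at most one reset, and \eqref{eq:copy} holds for all large $j$. Both conclusions follow.
\end{proof}

\section{Uniformly Polyconvex Densities}\label{sec:uniform}

We perturb the isotropic density
\[
W_0(F)=|F|^2+|F|^{2p}+|\cof F|^2+(\det F-1)^2+\frac{6+2p\,3^{p-1}}{\det F},
\]
for which the identity is stress-free.

\begin{theorem}[Non-existence for integrable kernels]\label{thm:uniform}
Let $\Omega$ be as in Lemma \ref{lem:ball}, let $\beta\in(0,1)$, and let $N\in\mathbb N$. There are a nonnegative function $\Psi\in C^{1,\beta}_{\rm loc}(\R^{3\times3}\times\R^3)$ and loads $f,h\in C^\infty([0,T];C^N(\overline\Omega;\R^3))$ such that the following holds for all small $\varepsilon>0$. The density
\[
W(F,\lambda)=W_0(F)+\varepsilon\Psi\big(F,(\adj F)\lambda\big)
\]
is admissible and frame-indifferent, and $W-\frac12(|F|^2+|\cof F|^2+(\det F)^2)$ is polyconvex. If $\kappa\in L^1(\R^3)$ and $\cR=\cR_{\kappa,2}$, then $q^0=(id,e_3)$ is stable at time $0$, but no energetic solution on an interval $[0,T']$ with $T'>0$ starts from $q^0$.
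\end{theorem}

\subsection{Construction of the data}
Put $r=1+\beta$, and let $k$ be a large even integer, depending on $\beta$ and $N$. Set
\begin{gather*}
\rho_j=\exp\big(-(1+\tfrac r{4k})^j\big),\qquad\theta_j=2^{-j},\qquad\lambda_j=\big(\rho_j\cos\theta_j,\rho_j\sin\theta_j,(1-\rho_j^2)^{1/2}\big),\\
d_j=|\lambda_j-\lambda_{j+1}|,\qquad a_j=\frac{\lambda_j-\lambda_{j+1}}{d_j},\qquad\hat a_j=\frac{\lambda_j-e_3}{|\lambda_j-e_3|},\qquad v_j=\sum_{i\ge j}\rho_i^ka_i .
\end{gather*}
In this section, $X_j\ll Y_j$ means that $|X_j|\le C\rho_j^{1/C}Y_j$ for some $C$. This relation is preserved when $X_j$ is multiplied by $A^j$, for any constant $A$. We have $\rho_{j+1}\ll\rho_j$ and $d_j/\rho_j\to1$. The vectors $a_j$ and $\hat a_j$ differ from $(\cos\theta_j,\sin\theta_j,0)$ by $\ll1$, and their third components are $O(\rho_j)$.

Since $v_j-v_{j+1}$ is parallel to $a_j$, we can define $\delta_j>0$, a unit vector $\nu_j$, and two further scales by
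\[
\Pi_{a_j}v_j=\Pi_{a_j}v_{j+1}=\delta_j\nu_j,\qquad S_j=\delta_j^2/d_j,\qquad\sigma_j=S_j/d_j .
\]
Thus sliding along $a_j$ takes $\lambda_{j+1}+bv_{j+1}$ to $\lambda_j+bv_j$. This is how a pattern is copied to a larger amplitude. As $\rho_{j+1}^k=\rho_j^{k+r/4}$, we find $\delta_j\asymp\theta_j\rho_j^{k+r/4}$ and $S_j\asymp\theta_j^2\rho_j^{2k-1+r/2}$. In particular, $S_{j+1}/S_j\le C\rho_j^{r/2-r/(4k)}$. Since $r<2$, for large $k$ we get
\begin{equation}\label{eq:scales}
\rho_j^{k+3/4}\ll\delta_j,\qquad\rho_j^{2k}\ll S_j,\qquad\rho_j^{1-r}(S_{j+1}+\rho_jS_j)\ll S_j,\qquad|\Pi_{\hat a_j}v_j|\ge\delta_j .
\end{equation}
The last inequality follows from $|\Pi_{\hat a_j}a_j|=|\Pi_{\hat a_j}(\lambda_{j+1}-e_3)|/d_j\asymp\theta_j\rho_j^{r/(4k)}$.

\emph{The density.} For $j\ge j_0$, the \emph{well} $\Sigma_j$ is the closed $\rho_j^{k+3/4}$-neighbourhood of the segment $\lambda_j+[-1,1]v_j$. Let $\Sigma_\infty=\{e_3\}$, and let $\Sigma$ be the union of all these sets. Choose $\eta\in C_c^\infty(B_{1/4};[0,1])$ with $\eta=1$ on $B_{1/8}$. The functions $\eta_j(z)=\eta((z-\lambda_j)/\rho_j)$ have disjoint supports. Let $\Theta(x)=(x^+)^r$ for $x\le1$ and $\Theta(x)=1+r(x-1)$ for $x>1$. Define
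\begin{gather*}
\Phi(z)=\Big(1-\sum_j\eta_j(z)\Big)|z-e_3|^2+\sum_j\eta_j(z)\,\rho_j^{2-r}\dist(z,\Sigma_j)^r,\qquad
\Lambda(z)=\frac{|z-e_3|^{k-2}}{1+|z-e_3|^{k-2}},\\
\Psi(F,z)=\Phi(z)+\Theta\big(|F^\top F-I|-\Lambda(z)\big).
\end{gather*}
Note that $\Phi\ge\dist(\cdot,\Sigma)^2$.

In the variable $(z-\lambda_j)/\rho_j$, the part of $\Phi-|z-e_3|^2$ that contains $\eta_j$ equals $\rho_j^2\eta\,(\psi_j-Q_j)$. Here $\psi_j$ is the $r$-th power of the distance from a convex set containing $0$, and $Q_j$ is a quadratic polynomial with bounded coefficients. The functions $\eta(\psi_j-Q_j)$ are uniformly bounded in $C^{1,\beta}$, and their distributional Hessians are uniformly bounded from below. Hence $\Phi\in C^{1,\beta}_{\rm loc}$, and $\Phi+C|z|^2$ is convex.

The function $|F^\top F-I|+|F|^2$ is a supremum of convex quadratic polynomials, and $\Lambda$ has a bounded Hessian. By \eqref{eq:semiconvex}, $\Psi+C(|F|^2+|z|^2)$ is convex. Also $\Psi\in C^{1,\beta}_{\rm loc}$, because the map $(A,x)\mapsto\Theta'(|A|-x)A/|A|$ is $\beta$-H\"older for $x\ge0$.

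Now $z=(\adj F)\lambda$ is linear in $\cof F$ and satisfies $|z|\le|\cof F|$. So the polyconvexity claim holds for small $\varepsilon$. Coercivity is clear. Frame-indifference follows from that of $F^\top F$ and $z$.

\emph{The loads.} In Subsection \ref{ss:program}, we take $\ell_j=\rho_j^2$, $\iota=1$, $c_j=20$, $O_j=(1-\theta_j)e_1$, and
\[
\pi_j(g,c)=(1+c\sigma_j)a_j+\sqrt{\sigma_j}\,g\,\nu_j,\qquad h=P,\qquad f=\partial_3P-\nabla P_3 .
\]
We choose the functions $\varphi_j$ so that $\|\varphi_j\|_{C^{N+1}}\le j$ and every measurable function with values in $[-1,1]$ is the $L^1$-limit of a subsequence. After the third pulse, $P$ visits the two further vertices $O_j$ and $(1+\sigma_j)\hat a_j$. Since $\sqrt{\sigma_j}\le\rho_j^{k-1}$, \eqref{eq:laminate} shows that $P\in C^\infty([0,T];C^{N+1})$ for large $k$.

The return to $O_j$ divides stage $j$ into two \emph{phases}. We call $a=a_j$ the direction of the first and $a=\hat a_j$ the direction of the second. Checking the vertices, we find
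\begin{align}
\|P-a/2\|_\infty&\le\tfrac12+C\sigma_j&&\text{in each phase,}\label{eq:phase}\\
\|P\|_\infty&\le1-\sigma_j&&\text{before the first pulse and between the pulses.}\label{eq:idle}
\end{align}

\subsection{States of small energy}
Lemma \ref{lem:ball}, Jensen's inequality, and the uniform convexity of $|F|^2$ and $|F|^{2p}$ give $H\ge H_0$ and
\begin{equation}\label{eq:coer}
\|\nabla u\|_2^2+\|\nabla u\|_4^4+\fint\Psi(\nabla y,Z)\le CH .
\end{equation}
We have $\adj\nabla y=I+\mathcal A+\adj\nabla u$, where $\mathcal A=(\dv u)I-\nabla u$. Since $|\nabla u|\ge1/C$ on $\{J<1/2\}$, this implies
\begin{equation}\label{eq:Zm}
|Z-\bar m|\le C(|\nabla u|+|\nabla u|^2)+\chi_{\{J\ge1/2\}}|m\circ y-\bar m| .
\end{equation}
Consequently,
\begin{equation}\label{eq:near}
\|Z-\bar m\|_2+\dist(\bar Z,\Sigma)\le C\sqrt H .
\end{equation}
Moreover, $\langle f,u\rangle=\langle P,\mathcal Ae_3\rangle$, and a change of variables gives
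\[
\cN(P,q)=\big\langle P,\mathcal A(m\circ y-e_3)+(\adj\nabla u)\,m\circ y\big\rangle+\big\langle P-J\,P\circ y,\;m\circ y-\bar m\big\rangle .
\]
Hence $|\cN(P,q)|\le C\|P\|_{C^1}H+C\|P\|_\infty|\bar Z-e_3|\sqrt H$. We apply this to the part $\sqrt{\sigma_i}\,g\,\nu_i$ of our field, and \eqref{eq:Nconst} to the remaining, spatially constant, part. By Young's inequality, for large $j$,
\begin{equation}\label{eq:N}
|\cN(P(t),q)|\le\tfrac12H(q)+C\sigma_j|\bar Z-e_3|^2\qquad\text{for }t\le T_j .
\end{equation}

We say that $q$ is \emph{at well $i$} if $\Sigma_i$ contains a point of $\Sigma$ nearest to $\bar Z$. For finite $i$, projection onto the segment then defines the pattern $b\colon\Omega\to[-1,1]$ and a remainder $\omega$ by
\[
Z=\lambda_i+b\,v_i+\omega .
\]
The bound \eqref{eq:near} is too weak to control $\omega$. The second term of $\Psi$ serves to improve it.

\begin{lemma}[Remainder]\label{lem:remainder}
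Let $j$ be large, let $i\in\{j,j+1\}$, and let $q$ be at well $i$ with $H(q)\le CS_j$. Then
\[
\|\omega\|_1\ll\delta_j,\qquad\fint\min\{|\omega|,|\omega|^2/d_j\}\le C\rho_j^{1-r}H(q)+C\rho_j^{2k}.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_j$ and $D=\dist(Z,\Sigma_i)$, so that $|\omega|\le D+\rho^{k+3/4}$. By \eqref{eq:scales}, it suffices to prove the two bounds for $D$. We have $H\le C\rho^{2k-1}$ and $|\bar m-\lambda_i|\le C\rho^{k-1}$. Distinguishing whether $|Z-\lambda_i|\le\rho_i/8$ or not, we get $\rho_i^{2-r}D^r\le\Phi(Z)+C|Z-\bar m|^2$. Thus
\begin{equation}\label{eq:Dr}
\|D\|_r^r\le C\rho^{2k-3}.
\end{equation}
For large $k$, this gives $\|D\|_1\le C\rho^{k+1}\ll\delta_j$.

The symmetric gradient $e$ of $u$ satisfies $2e=(\nabla y^\top\nabla y-I)-\nabla u^\top\nabla u$. Moreover, $\Lambda(Z)\le C\rho^{k-2}+C\min\{1,|Z-\bar m|^2\}$. So $|e|\le C(\rho^{k-2}+\psi)$, where
\[
\psi=\big(|\nabla y^\top\nabla y-I|-\Lambda(Z)\big)^++\min\{1,|Z-\bar m|^2\}+|\nabla u|^2 .
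\]
Where the first summand is at most $1$, its $r$-th power is at most $\Psi$. Elsewhere, it is at most $C|\nabla u|^2$. By \eqref{eq:coer} and \eqref{eq:near}, we obtain $\|\psi\|_r^r\le CH$.

Extend $u$ by zero. The identity $\Delta u=2\dv e-\nabla\operatorname{tr}e$ expresses $\nabla u$ through second-order Riesz transforms of $e$, which are bounded on $L^6$ and on $L^r$ \cite{stein}. Splitting $e$ according to whether $\psi\le\rho^{k-2}$, we write $\nabla u$ as the sum of a term with $\|\cdot\|_6\le C\rho^{k-2}$ and a term with $\|\cdot\|_r^r\le CH$. By a change of variables and the Sobolev inequality, the last term in \eqref{eq:Zm} has $L^6$-norm at most $C\sqrt H$. Altogether,
\[
D\le|Z-\lambda_i|\le A+B,\qquad A,B\ge0,\qquad\|A\|_6\le C\rho^{k-2},\qquad\|B\|_r^r\le CH .
\]
On $\{A\le B\}$, we use $\min\{D,D^2/d_j\}\le d_j^{1-r}(2B)^r$. On the complement, H\"older's inequality and \eqref{eq:Dr} give
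\[
\fint\chi_{\{A>B\}}D^2\le\Big(\fint D^r\Big)^{\frac4{6-r}}\Big(\fint(2A)^6\Big)^{\frac{2-r}{6-r}}\le C\rho^{\,2k-3+(4k-9)\frac{2-r}{6-r}}\le C\rho^{2k+1}
\]
for large $k$. This proves the second bound.
\end{proof}

\subsection{Non-existence of energetic solutions}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Only the last assertion remains to be proved. Suppose that an energetic solution starts from $q^0$. Throughout, $j$ is large.

\step{1}{A priori estimates}
On $[0,T_j]$, the variation of the spatially constant part of $P$ is $O(\theta_j)$. The variation of the other part is $o(1)$ in $C^1$ and $O(\sqrt{\sigma_j})$ in $C^0$. By \eqref{eq:N}, and by the same argument for $\dot P$, Lemma \ref{lem:energy} applies on every $[s,t]\subset[0,T_j]$ with $\sigma=C\sigma_j$ and $\epsilon=C\sigma_jV(0,t)^2$. Taking $s=0$, we get
\begin{equation}\label{eq:HV}
H(t)\le C\sigma_jV(0,t)\le C\sigma_j\qquad(t\le T_j).
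\end{equation}
Hence the quantity $X$ of that lemma is at most $C\sigma_jV(0,t)$ for every $s$.

Let $\mathsf n=(-\sin\frac32\theta_j,\cos\frac32\theta_j,0)$. On $[0,T_j]$ we have $\mathsf n\cdot P\le-\theta_j/3$, and therefore $\|P+\theta_j\mathsf n/10\|_\infty\le1$. So \eqref{eq:direction} gives $\mathsf n\cdot(\bar Z(t)-e_3)\le C\sigma_j/\theta_j$. On the other hand, $\mathsf n\cdot(z-e_3)\ge\theta_j\rho_j/10$ for $z\in\Sigma_i$ with $i<j$. By \eqref{eq:near} and \eqref{eq:HV}, up to time $T_j$ the solution can only be at wells $i\ge j$. In particular, $|\bar Z(t)-e_3|\le C\rho_j$.

Now \eqref{eq:direction} with $\xi=e_1$ and $L=1/2$ yields, for $s\le t\le T_j$,
\begin{equation}\label{eq:apriori}
V(0,t)\le C\rho_j,\qquad H(t)\le CS_j,\qquad e_1\cdot(\bar Z(t)-\bar Z(s))\ge-CS_j .
\end{equation}
If $s\le t$ lie in one phase of stage $j$, with direction $a$, then \eqref{eq:phase} and \eqref{eq:direction} give
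\begin{equation}\label{eq:along}
\fint R_a(Z(t)-Z(s))\le V(s,t)-a\cdot(\bar Z(t)-\bar Z(s))\le C\sigma_jV(0,t)\le CS_j .
\end{equation}

\step{2}{The solution enters the wells}
We claim that $q(T_j)$ is at well $j$ for infinitely many $j$. Otherwise, for all large $j$, it is at a well $i>j$, possibly $i=\infty$. Points $z$ of these wells satisfy $\hat a_j\cdot(z-e_3)\le(1-\theta_j^2/10)|z-e_3|$. Put $V_j=V(0,T_j)$. We add \eqref{eq:along} for the two phases and use $|a_j-\hat a_j|\ll1$, \eqref{eq:near}, and \eqref{eq:HV}. This gives
\[
V_j\le2V_{j+1}+\hat a_j\cdot(\bar Z(T_j)-e_3)+o(\theta_j^2)V_j\le2V_{j+1}+\big(1-\theta_j^2/20\big)V_j+C\sqrt{\sigma_jV_j}.
\]
Hence $V_j\le C\theta_j^{-2}V_{j+1}+C\theta_j^{-4}\sigma_j$. We iterate this inequality. Since $V_i\le C\rho_i$ decays doubly exponentially and $\sigma_{i+1}\ll\sigma_i$, the result is $V_j\le C\theta_j^{-4}\sigma_j$.

Let $t$ be a time in stage $j$ with $P(t)=(1+\sigma_j)\hat a_j$. By \eqref{eq:near} and \eqref{eq:HV}, $\|Z(t)-e_3\|_2^2\le C\theta_j^{-8}\sigma_j^2$. For $\hat q=(id,\lambda_j)$, we have $G(P(t),\hat q)=0\le G(P(t),q(t))$. Using \eqref{eq:R2} with $z=\lambda_j-e_3$, we obtain
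\[
K(P(t);q(t),\hat q)\le C\rho_j^{-1}\|Z(t)-e_3\|_2^2-\sigma_j\hat a_j\cdot(\lambda_j-\bar Z(t))\le C\theta_j^{-8}\sigma_j^2\rho_j^{-1}-\tfrac12\sigma_j\rho_j<0 .
\]
This contradicts stability and proves the claim.

\step{3}{The pattern is frozen in each well}
In Steps 3 and 4, we assume that $q(T_{j+1})$ is at well $j+1$, and we denote its pattern by $b_{j+1}$. By \eqref{eq:apriori} and \eqref{eq:near}, stage $j$ consists of an initial interval $I_j^-$ spent at well $j+1$, followed by a possibly empty interval $I_j^+$ spent at well $j$. Let $b(t)$ be the pattern of $q(t)$.

Let $s\le t$ lie in one phase, with direction $a$. Suppose that $q(s)$ and $q(t)$ are at the same well $i$, and that $i=j$ if the phase is the second one. Lemma \ref{lem:remainder} gives $\|Z(t)-Z(s)\|_1\le C\rho_j^k$. By \eqref{eq:R1} and \eqref{eq:along},
\[
\|\Pi_a(Z(t)-Z(s))\|_1\le C(\rho_j^kS_j)^{1/2}\ll\delta_j .
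\]
Since $|\Pi_av_i|\ge\delta_j$, Lemma \ref{lem:remainder} now yields
\begin{equation}\label{eq:frozen}
\|b(t)-b(s)\|_1\ll1 .
\end{equation}
If $s\in I_j^-$ lies in the first phase, then \eqref{eq:along} also gives $V(T_{j+1},s)\le C\rho_j^2$. By Lemma \ref{lem:energy} on $[T_{j+1},s]$, and by \eqref{eq:scales},
\begin{equation}\label{eq:Hsmall}
H(s)\le C(S_{j+1}+\rho_jS_j)\ll\rho_j^{r-1}S_j .
\end{equation}

\step{4}{The cost of a jump}
Let $s\in I_j^-$ lie in the first phase, and write $Z=Z(s)=\lambda_{j+1}+bv_{j+1}+\omega$. Let $\hat Z=\lambda_j+\hat bv_j+\hat\omega$ with $|\hat b|\le1$ and $\|\hat\omega\|_1\ll\delta_j$. Then $\hat Z-Z=z+\hat\omega-\omega$, where
\[
z=\big(d_j+O(\rho_j^k)\big)a_j+\delta_j(\hat b-b)\nu_j .
\]
For $\pi=\pi_j(g,c)$, a Taylor expansion gives
\[
R_{a_j}(z)-(\pi-a_j)\cdot z=S_j\big(\tfrac12(\hat b-b)^2-g(\hat b-b)-c+O(\rho_j)\big).
\]
Both $z/|z|-a_j$ and $\pi-a_j$ are $O(\delta_j/d_j)$. By \eqref{eq:R2}, Lemma \ref{lem:remainder}, and \eqref{eq:frozen},
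\begin{equation}\label{eq:cost}
\|\hat Z-Z\|_1-\langle\pi,\hat Z-Z\rangle=S_j\big(\cJ_g(\hat b,b_{j+1})-c\big)+X_j+Y_j ,
\end{equation}
where $X_j\ll S_j$ and $0\le Y_j\le C\fint\min\{|\hat\omega-\omega|,|\hat\omega-\omega|^2/d_j\}$. Moreover, $G(P(t),q(s))\ll S_j$ for all $t\le T_j$, by \eqref{eq:N} and \eqref{eq:Hsmall}.

For $n\ge j$, consider $\hat q=(id-\phi_nv_j,\lambda_j)$. Its displacement has compact support and a gradient of size $O(\rho_j^k)$, so $\hat q\in\cQ$. By \eqref{eq:laminate},
\[
\hat Z=\lambda_j+(\lambda_j\cdot\nabla\phi_n)v_j-(v_j\cdot\nabla\phi_n)\lambda_j=\lambda_j+w_nv_j+O(\rho_j^{k+1}).
\]
Thus $\hat Z\in\Sigma_j$ and $\Lambda(\hat Z)\ge\rho_j^{k-2}/2$, so that $\Psi(\nabla\hat y,\hat Z)=0$. Since $\kappa$ is integrable, $\cR(\hat q)\le C\rho_j^{2k}$ \emph{uniformly in $n$}. This is the only use of the assumption on $\kappa$. It follows that $H(\hat q)\le C\rho_j^{2k}$ and $G(\pi,\hat q)\ll S_j$. For $\hat b=w_n$, Lemma \ref{lem:remainder} and \eqref{eq:Hsmall} give $Y_j\ll S_j$. So \eqref{eq:cost} proves (i) of Proposition \ref{prop:obstruction}, with $\epsilon_j\ll1$, for the times $s\in I_j^-$ in the first phase.

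As $\cJ_{g_j}(w_j,b_{j+1})\le12<c_j$, stability shows that the peak of the third pulse is not in $I_j^-$. Hence $I_j^-$ is contained in the first phase, and $q(T_j)$ is at well $j$. Let $b_j$ be its pattern.

For $t\in I_j^+$, we have $\|b(t)-b_j\|_1\ll1$ by \eqref{eq:frozen}. Also, $G(P(t'),q(t))\ge-C\rho_jS_j$ for $t'\le T_j$, by \eqref{eq:N}. Since $Y_j\ge0$, \eqref{eq:cost} gives (ii).

Finally, suppose that $t_j$ lies before the first pulse or between two pulses. For all $s\in I_j^-$ and $t\in I_j^+$, \eqref{eq:idle} then gives
\[
K(P(t_j);q(s),q(t))\ge\sigma_j\|Z(t)-Z(s)\|_1-o(S_j)\ge S_j/2 .
\]
This contradicts \eqref{eq:jump} as $t-s\to0$. So (iii) holds.

\step{5}{Conclusion}
By Steps 2 and 4 and downward induction, $q(T_j)$ is at well $j$ for all large $j$. Hence Proposition \ref{prop:obstruction} applies, and the limit $b$ satisfies $|b|\le1$. Along a subsequence with $\varphi_j\to-b$ in $L^1$, the weak$^*$ convergence of $w_j$ and \eqref{eq:orth} give
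\[
\cJ_{g_j}(w_j,b)=\tfrac12\|w_j-b\|_2^2-\langle4w_j+\varphi_j,w_j-b\rangle\to-\tfrac72-\tfrac12\|b\|_2^2<-\tfrac{13}4 .
\]
This contradicts the proposition.
\end{proof}

\section{Smooth Densities}\label{sec:smooth}

\begin{theorem}[Non-existence for a smooth density]\label{thm:smooth}
Let $\Omega$ be as in Lemma \ref{lem:ball}, and let $\cR=0$. There are an admissible frame-indifferent density $W\in C^\infty(\R^{3\times3}_+\times\Sp)$, a body force $f\in C^\infty([0,T];C^0(\overline\Omega;\R^3))$, and a magnetic field $h$, smooth in time and uniform in $\Omega$, with the following property. For $\lambda^0=(0,-1,1)/\sqrt2$, the state $q^0=(id,\lambda^0)$ is stable at time $0$, but no energetic solution on an interval $[0,T']$ with $T'>0$ starts from $q^0$.
\end{theorem}

In this example, the magnetization jumps along chords of the circle $\cC=\{\lambda\in\Sp:\lambda\cdot e_3=1/\sqrt2\}$. Horizontal shears cost almost no energy, and the function $\Upsilon$ is built into $W$.

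\subsection{Construction of the data}
We discard the notation of Section \ref{sec:uniform} and set
\begin{gather*}
\rho_j=2^{-2^j},\qquad d_j=\sqrt2\rho_j,\qquad S_j=\exp(-\rho_j^{-1/4}),\qquad\sigma_j=S_j/d_j,\\
a_j=(\cos\rho_j,\sin\rho_j,0),\qquad\nu_j=(\sin\rho_j,-\cos\rho_j,0),\qquad B_j(z)=\frac{2\,\nu_{j-1}\cdot(z-\lambda^0)}{d_j\sin(\rho_{j-1}-\rho_j)}-2 .
\end{gather*}
Here $X\lesssim Y$ means $|X|\le C\rho_j^{-C}Y$. Note that $\rho_{j+1}=\rho_j^2$, that $S_{j+1}\le S_j^2$, and that $S_j$ decays faster than any power of $\rho_j$. The affine functions $B_j$ and $B_{j+1}$ have gradients of size $O(\rho_j^{-3})$, and
\begin{equation}\label{eq:B}
B_j(z+xa_j)=B_j(z)+2x/d_j,\qquad B_{j+1}(z+xa_j)=B_{j+1}(z).
\end{equation}

\emph{The density.} Let $\Upsilon_j$ and $\Xi_j$ be the mollifications at scale $\rho_j$ of $\Upsilon$ and of $x\mapsto x^+$, with even mollifiers. They are convex, and they exceed the original functions by an amount in $[0,C\rho_j]$. Put $\psi_j(z)=\Upsilon_j(B_j(z),B_{j+1}(z))$. Let $\eta\in C^\infty(\R;[0,1])$ equal $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$. Let $\Theta(x)=x^pe^{-1/x}$ for $x>0$ and $\Theta(x)=0$ otherwise; this function is smooth, convex, and nondecreasing. With $z=(\adj F)\lambda$, define
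\begin{align*}
W_j(F,\lambda)&=S_j\,\Xi_j\big(\psi_j(z)-\rho_j^{-4}\eta(\lambda\cdot Fe_1/d_j)\big),\\
W(F,\lambda)&=|Fe_1|^2+|Fe_2|^2+(\det F-1)^2+\frac1{\det F}+\Theta(|F|^2-3)+\Big(z_3-\frac1{\sqrt2}\Big)^2+\sum_{j\ge j_0}W_j(F,\lambda).
\end{align*}
Each derivative of $W_j$ is locally $\lesssim S_j$, so $W$ is smooth. It is frame-indifferent and coercive. By \eqref{eq:semiconvex}, $W_j+CS_j\rho_j^{-6}(\lambda\cdot Fe_1)^2$ is polyconvex. For large $j_0$, the sum of these corrections is absorbed by $|Fe_1|^2$. Hence $W$ is admissible. Since $\psi_j(z)\le C\rho_j^{-3}(1+|z|)$,
\begin{equation}\label{eq:off}
W_j(F,\lambda)=0\qquad\text{if }|z|\le2\text{ and }\lambda\cdot Fe_1\le d_j/4 .
\end{equation}
In particular, every $W_j$ vanishes at $(I,\lambda^0)$. Lemma \ref{lem:ball} and Jensen's inequality give
\begin{equation}\label{eq:coer2}
H\ge H_0+\|\partial_2u\|_2^2+\|Z_3-1/\sqrt2\|_2^2+\fint\Theta(|\nabla y|^2-3)+\sum_j\fint W_j(\nabla y,m\circ y).
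\end{equation}

\emph{The loads.} We take $\ell_j=S_j^{2/3}$, $\iota=0$, $\varphi_j=0$, $c_j=j$, $O_j=(1-\rho_j)e_1$, and
\[
\pi_j(g,c)=\big(1+\sigma_j(2g+c)\big)a_j,\qquad h=\bar P,\qquad f=\partial_3P/\sqrt2 .
\]
There are no further vertices. By \eqref{eq:laminate}, $P\in C^\infty([0,T];C^1)$. Checking the vertices, we see that \eqref{eq:idle} holds again, and that
\begin{equation}\label{eq:phase2}
\|P-e_1/2\|_\infty\le\tfrac12+C\rho_j^2\ \text{ on }[0,T_j],\qquad\|P-a_j/2\|_\infty\le\tfrac12+2j\sigma_j\ \text{ in stage }j .
\end{equation}

\subsection{Non-existence of energetic solutions}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\step{1}{Structure of states}
For a state $q$ of finite energy, set
\[
\omega_0=|\partial_1u|+|\partial_2u|+|J-1|+\Theta(|\nabla y|^2-3)^{1/2},\qquad\omega=\omega_0+|Z_3-1/\sqrt2|+|m\circ y-\bar m| .
\]
Then $\|\omega\|_2^2\le CH$. As a function of $\nabla y\in\R^{3\times3}$, the quantity $\omega_0$ is continuous, vanishes only at $I$, and grows at least quadratically. So, for each $\delta>0$,
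\begin{equation}\label{eq:far}
1+|\nabla u|^2\le C_\delta\,\omega_0\qquad\text{on }\{|\nabla u|\ge\delta\}.
\end{equation}
Recall that $\det(I+v\otimes e_3)=1+v_3$ and $\adj(I+v\otimes e_3)=(1+v_3)I-v\otimes e_3$. On $\{|\nabla u|\le1\}$, these identities give $\partial_3u_3=O(\omega_0)$ and $\adj\nabla y=I-\partial_3u\otimes e_3+O(\omega_0)$. By \eqref{eq:far}, both hold almost everywhere in $\Omega$.

In particular, $Z_3=m_3\circ y+O(\omega_0)$, so $m\circ y$ and $\bar m$ lie within $C\omega$ of $\cC$. If $\lambda(q)$ is a point of $\cC$ nearest to $\bar m$, then
\begin{equation}\label{eq:structure}
Z=\lambda(q)-\frac{\partial_3u}{\sqrt2}+O(\omega),\qquad(m\circ y)\cdot\partial_1y=\lambda(q)\cdot e_1+O(\omega),\qquad\bar Z=\lambda(q)+O(\sqrt H).
\end{equation}
It follows that
\begin{equation}\label{eq:N2}
\cN(P,q)=\bar P\cdot(\bar Z-\bar m)+\big\langle P-\bar P,Z+\partial_3u/\sqrt2\big\rangle=\bar P\cdot(\bar Z-\bar m)+O\big(\|P-\bar P\|_\infty\sqrt H\big).
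\end{equation}

\step{2}{A priori estimates}
Suppose that an energetic solution starts from $q^0$, and let $j$ be large. By \eqref{eq:N2} and \eqref{eq:mean}, Lemma \ref{lem:energy} applies on subintervals of $[0,T_j]$ with $\sigma=2j\sigma_j$ and $\epsilon=C\sigma_j^2$. So $H\lesssim S_j$ and $X\lesssim S_j$ there.

Put $V_j=V(0,T_j)$, $\lambda=\lambda(q(T_j))$, and $x=|\lambda-\lambda^0|$. Since $\lambda\in\cC$, we have $e_1\cdot(\lambda-\lambda^0)\le x-x^3/4$. By \eqref{eq:direction}, \eqref{eq:phase2}, and \eqref{eq:structure},
\[
(1-C\rho_j^2)V_j\le e_1\cdot(\bar Z(T_j)-\lambda^0)+\rho_j^3\le x-x^3/4+2\rho_j^3,\qquad x\le V_j+\rho_j^3 .
\]
Hence $x+V_j\le C\rho_j$ and $\fint R_{e_1}(Z(T_j)-\lambda^0)\le C\rho_j^3$. By \eqref{eq:R1}, we get $\|\Pi_{e_1}(Z(T_j)-\lambda^0)\|_1\le C\rho_j^2$.

Define $b_j=B_j(Z(T_j))$. Since $|\nu_i\cdot z|\le\rho_i|z|+|\Pi_{e_1}z|$, the preceding bounds for the index $j+1$ give
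\begin{equation}\label{eq:start}
\|b_{j+1}\|_1\le C,\qquad\|B_j(Z(T_{j+1}))+2\|_1\le C\rho_j .
\end{equation}
For $s\le t$ in stage $j$, \eqref{eq:phase2}, \eqref{eq:direction}, and \eqref{eq:R1} yield
\begin{equation}\label{eq:along2}
V(s,t)-a_j\cdot(\bar Z(t)-\bar Z(s))\lesssim S_j,\qquad\|\Pi_{a_j}(Z(t)-Z(s))\|_1\lesssim S_j^{1/2}.
\end{equation}

Let $\lambda^-=\lambda(q(T_{j+1}))$ and $d=-2\lambda^-\cdot a_j=d_j(1+O(\rho_j))$. Let $x(t)=a_j\cdot(\bar Z(t)-\lambda^-)$. By \eqref{eq:along2} and \eqref{eq:structure}, the unit vector $\lambda(q(t))$ differs from $\lambda^-+x(t)a_j$ by $\lesssim S_j^{1/2}$. Therefore $x(t)(x(t)-d)\lesssim S_j^{1/2}$, and either $x(t)\lesssim S_j^{1/2}$ or $x(t)-d\lesssim S_j^{1/2}$.

Let $I_j^-$ and $I_j^+$ be the corresponding sets of times. By \eqref{eq:along2}, $I_j^-$ is an initial interval of the stage, and $V(s,t)\lesssim S_j^{1/2}$ whenever $s$ and $t$ belong to the same one of these sets. Lemma \ref{lem:energy} on $[T_{j+1},s]$ then gives
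\begin{equation}\label{eq:Hsmall2}
H(s)+|G(P(t),q(s))|\lesssim S_j^{3/2}\qquad\text{for }s\in I_j^-\text{ and }t\le T_j .
\end{equation}

\step{3}{Upper bound}
Let $s\in I_j^-$ and $n\ge j$, and let $u$, $Z$, $\omega$, and $\lambda=\lambda(q(s))$ refer to $q(s)$. By \eqref{eq:trunc} and \eqref{eq:far}, there is $\tilde u$ vanishing on $\partial\Omega$ such that $|\nabla\tilde u|\le1/10$ and $U=\{\tilde u\ne u\}$ has measure at most $CH(s)$. Define
\[
\hat y=id+\tilde u-\frac{d_j}{\sqrt2}\phi_na_j,\qquad\hat m=\lambda+\hat d\,a_j\in\cC,\qquad\hat d=-2\lambda\cdot a_j=d_j(1+O(\rho_j)).
\]
Since $|\nabla\hat y-I|\le1/9$, we have $\hat q=(\hat y,\hat m)\in\cQ$ and $|\hat Z|\le2$. The function $\hat\omega=\omega+\chi_U+\ell_n/\rho_n$ satisfies $\|\hat\omega\|_2^2\lesssim S_j^{4/3}$. By Step 1 and \eqref{eq:laminate}, the derivatives $\partial_1\hat u$, $\partial_2\hat u$, and $\partial_3\hat u_3$ are $O(\hat\omega)$, and
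\begin{equation}\label{eq:hatZ}
\hat Z=\hat m-\frac{\partial_3\hat u}{\sqrt2}+O(\hat\omega)=Z+\big(\hat d+\tfrac12d_jw_n\big)a_j+O(\hat\omega).
\end{equation}
The coefficient of $a_j$ is at least $d_j/3$. By \eqref{eq:R2} and $\bar g=O(\rho_j)$,
\[
\fint R_{a_j}(\hat Z-Z)\lesssim S_j^{4/3},\qquad\langle\pi_j(g,c)-a_j,\hat Z-Z\rangle=S_j\big(\langle g,w_n\rangle+c+O(j\rho_j)\big).
\]

We next estimate $H(\hat q)$. The terms other than $\Theta$ and the $W_i$ contribute at most $C\|\hat\omega\|_2^2$; here we use $\fint(1/\hat J-1)=\fint(\hat J-1)^2/\hat J$. If $|x'-x|\le C\rho_j$, then $\Theta(x')\le2\Theta(x)+S_j^2$, as one sees by distinguishing whether $x\ge\rho_j^{2/5}$ or not. Since $|\nabla\hat y-\nabla y|\le C\rho_j$ almost everywhere outside $U$, the term $\Theta$ contributes $\lesssim S_j^{3/2}$.

The $W_i$ with $i>j$ contribute $\lesssim S_j^2$ in total. The sum of those with $i<j$ is bounded. By \eqref{eq:off}, it vanishes on $\{\hat\omega\le\rho_j\}$, where $\hat m\cdot\partial_1\hat y=O(\rho_j)$. So it contributes $\lesssim S_j^{4/3}$. Finally, \eqref{eq:B}, \eqref{eq:start}, and \eqref{eq:hatZ} give $\|B_j(\hat Z)-w_n\|_1+\|B_{j+1}(\hat Z)-b_{j+1}\|_1\le C\rho_j$. Altogether,
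\[
H(\hat q)\le S_j\Big(\fint\Upsilon(w_n,b_{j+1})+C\rho_j\Big).
\]
As $\hat m$ is constant, \eqref{eq:N2} gives $\cN(\pi_j(g,c),\hat q)\lesssim S_j^{3/2}$. Together with \eqref{eq:Hsmall2}, this proves (i) of Proposition \ref{prop:obstruction} with $\epsilon_j=Cj\rho_j$.

By \eqref{eq:start}, $\cJ_{g_j}(w_j,b_{j+1})\le C$, whereas $c_j=j$. So the peak of the third pulse belongs to $I_j^+$. Property (iii) follows from \eqref{eq:idle}, \eqref{eq:Hsmall2}, and \eqref{eq:jump}, exactly as at the end of Step 4 in the proof of Theorem \ref{thm:uniform}.

\step{4}{Lower bound}
Let $s\in I_j^-$ and $t\in I_j^+$, and let $\omega$ now refer to $q(t)$. We have $\lambda(q(t))\cdot e_1=d_j(1+O(\rho_j))$. By \eqref{eq:structure}, the term $\eta$ in $W_j$ vanishes on $\{\omega\le\rho_j/C\}$. On the complement, $\psi_j(Z(t))\lesssim\omega^2$. Moreover, \eqref{eq:along2} and \eqref{eq:B} give
\[
\|B_j(Z(t))-b_j\|_1+\|B_{j+1}(Z(t))-b_{j+1}\|_1\lesssim S_j^{1/2}.
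\]
By \eqref{eq:mean}, the term $H_0$ in \eqref{eq:coer2} absorbs the first term in \eqref{eq:N2}. Therefore
\[
G(\pi_j(g,c),q(t))\ge S_j\Big(\fint\Upsilon(b_j,b_{j+1})-\rho_j\Big).
\]
By \eqref{eq:B}, \eqref{eq:start}, and \eqref{eq:along2}, the function $a_j\cdot(Z(t)-Z(s))/d_j$ equals $1+b_j/2$ up to $O(\rho_j)$ in $L^1$. Its mean is $1+O(\rho_j)$. Hence $\bar b_j=O(\rho_j)$ and
\[
\langle\pi_j(g,c)-a_j,Z(t)-Z(s)\rangle=S_j\big(\langle g,b_j\rangle+c+O(j\rho_j)\big).
\]
Since $R_{a_j}\ge0$, these estimates and \eqref{eq:Hsmall2} prove (ii).

\step{5}{Conclusion}
At time $T_j$, we have $\|u\|_2\le C\|\partial_1u\|_2\lesssim S_j^{1/2}$. By \eqref{eq:structure} and $\bar b_j\to0$, it follows that $b_j\to0$ in the sense of distributions. So the limit in Proposition \ref{prop:obstruction} is $b=0$. But $\cJ_{g_j}(w_j,0)=-\frac72\|w_j\|_2^2\to-\frac72<-\frac{13}4$, a contradiction.
\end{proof}

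\end{document}
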